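# An elementary proof that Ricci limit spaces are semi-locally simply connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of J. Wang's theorem that small loops in a Ricci limit space contract in small balls. Earlier proofs depend on the structure theory of limit spaces, through either the existence of regular points or the Lie property of isometry groups. Ours uses no structure theory and no splitting theorem. Its main step is a pigeonhole argument in the unit ball of a tangent space of a smooth manifold.

## 1. Introduction

**Theorem 1** (Wang [W1]). *Let $(M_i,p_i)$ be Riemannian $n$-manifolds converging to $(X,p)$ in the pointed Gromov–Hausdorff sense. Suppose that each ball $B(p_i,4)$ has compact closure, misses $\partial M_i$, and has $\mathrm{Ric}\ge-(n-1)$. Then for every $\varepsilon>0$ there is $r>0$ such that every loop in $B(p,r)$ is contractible in $B(p,\varepsilon)$.*

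If the $M_i$ are complete with $\mathrm{Ric}\ge -(n-1)$, then any point of $X$ can serve as $p$. Hence **every Ricci limit space, collapsed or not, is semi-locally simply connected**. This is the Main Theorem of [W1], and Theorem 1 is the stronger Theorem A of that paper.

### Previous proofs

Sormani and Wei [SW1, SW2] proved that Ricci limit spaces have universal covers. Pan and Wei [PWe] proved Theorem 1 in the non-collapsed case. I know of three proofs of semi-local simple connectedness in general.

1. Wang's original proof [W1] uses equivariant convergence and the Pan–Wang slice theorem for pseudo-group actions [PWa]. That theorem rests on Palais's slice theorem and on the Lie property of limit groups, which uses the work of Colding and Naber [CN].

2. S. Xu [X, §6] removed the pseudo-groups by proving a precompactness theorem for relative covers. The Lie property and Palais's theorem are still needed.

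3. The shortest proof is Wang's second one [W2], which also covers $\mathrm{RCD}^*(K,N)$ spaces. It quotes the stabilization of relative $\delta$-covers ([SW2, Theorem 3.12], [MW, Theorem 4.5]), where most of the difficulty lies. For Ricci limits, stabilization is proved using the existence of regular points [CC2], and hence the almost splitting theorem. It also uses the Abresch–Gromoll inequality, Sormani's uniform cut lemma, and renormalized measures on limits of covering spaces.

### What is new

We prove Theorem 1 without any of the machinery listed in 1–3. Curvature enters only through four basic facts about smooth manifolds: volume comparison, the segment inequality, bump functions with bounded Laplacian, and Bochner's formula. We take no limits of covers, groups, measures or functions on the $M_i$, and we use no tangent cones. We do not treat RCD spaces.

The new step is the proof of Proposition 3, which replaces both the slice theorem and the stabilization theorem. The idea is that *each new scale of essential loops forces a new gradient direction*.

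Fix finitely many functions with integral Hessian bounds. Along a typical very short geodesic whose ends nearly coincide, each of them is nearly affine, and so nearly constant. If the geodesic follows a shortest essential loop, however, some bump function of a finer scale varies along it at a definite rate. The gradient of this new function must then be far from all the old gradients. The unit ball of $\mathbb R^n$ has room for this only boundedly often.

Several ingredients are borrowed. Integrating Hessians along geodesics is a technique of Colding [C] and Cheeger–Colding [CC1]. Counting orbit points by volume comparison is classical, and it is used for this problem in [SW1, SW2]. Proposition 3 is related to the Kapovitch–Wilking bound on short generators at a well-chosen point [KW], whose proof uses the structure theory. The final iteration in §4 is that of [PWe, W1, W2], written in terms of Klee's $\delta$-continuous maps [K].

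## 2. Tools

Call a pointed Riemannian $n$-manifold $(M,p)$ **admissible** if $B=B(p,100)$ has compact closure, misses $\partial M$, and has $\mathrm{Ric}\ge-(n-1)$. Let $\pi:(N,o)\to(B,p)$ be the Riemannian universal cover, with deck group $\Gamma=\pi_1(B,p)$. Distances downstairs are measured in $M$, so $\pi$ is $1$-Lipschitz. Although $N$ may be incomplete, its closed balls about $o$ of radius less than $100$ are compact. Comparison geometry therefore applies to all the balls below.

We write $|E|$ for volume and $\operatorname{Av}(\varphi)$ for the mean value of $\varphi$ on $B(o,2)$. The letters $c,C$ denote positive constants depending only on $n$. In (A) and (B), the point $x$ lies in $B(p,5)$ or in $B(o,5)$.

**(A) Bishop–Gromov.** For $0<r\le R\le20$ we have $|B(x,R)|\le C(R/r)^n|B(x,r)|$. Hence there is $C_0=C_0(n)$ such that, for $r\le1$, every $r$-separated subset of $B(p,5)$ or $B(o,5)$ has fewer than $C_0r^{-n}$ points.

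**(B) Segment inequality** [CC1, Theorem 2.11]. Let $r\le1$, let $E,E'\subset B(x,r)$ be open, and let $\varphi\ge0$ be continuous. Write $\gamma_{ab}$ for the minimizing geodesic from $a$ to $b$, which is unique for almost every pair. Then
$$\int_{E\times E'}\Big(\int_{\gamma_{ab}}\varphi\Big)\,da\,db\le Cr\,(|E|+|E'|)\int_{B(x,2r)}\varphi .$$

**(C) Bump functions** [CC1, Theorem 6.33, rescaled]. There is $\theta=\theta(n)\in(0,1]$ with the following property. For $q\in B(p,5)$ and $0<s\le10$ there is a smooth function $u$ on $M$, vanishing outside $B(q,s)$, such that
$$u(q)=\theta s,\qquad|\nabla u|\le1,\qquad|\Delta u|\le1/s .$$

The appendix recalls the short proofs of (B) and (C), to confirm that they do not need completeness.

**Lemma 2.** *For $0<\eta\le1$ there is a finite nonempty family $\mathcal U(\eta)$ of smooth, $\Gamma$-invariant, $1$-Lipschitz functions on $N$ such that*
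$$\max_{u\in\mathcal U(\eta)}|u(a)-u(b)|\ge\theta\,d(\pi a,\pi b)-4\eta\qquad\text{for all }a,b\in B(o,2),\tag{1}$$
$$\sum_{u\in\mathcal U(\eta)}\operatorname{Av}|\nabla^2u|\le C\eta^{-2n-1}.\tag{2}$$

*Proof.* Choose a maximal $\eta$-separated subset of $B(p,5)$. For each ordered pair $q\ne q'$ in it, take the function from (C) with centre $q$ and $s=d(q,q')$. Let $\mathcal U(\eta)$ consist of the pullbacks of these functions to $N$, together with $0$. Choosing $q,q'$ within $\eta$ of $\pi a,\pi b$ gives (1).

By (A), the family has at most $C\eta^{-2n}$ members. Each satisfies $|\Delta u|\le1/\eta$, and Bochner's formula gives
$$|\nabla^2u|^2\le\tfrac12\Delta|\nabla u|^2-\langle\nabla u,\nabla\Delta u\rangle+n-1 .$$
Let $\zeta:N\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B(o,2)$ and to $0$ outside $B(o,3)$. Multiplying by $\zeta^2$ and integrating by parts, we get
$$\int\zeta^2|\nabla^2u|^2\le\int_{B(o,3)}\big(2\zeta|\nabla^2u|+\eta^{-2}+2\eta^{-1}+n-1\big).$$
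Since $2\zeta|\nabla^2u|\le\frac12\zeta^2|\nabla^2u|^2+2$, (A) yields $\operatorname{Av}(|\nabla^2u|^2)\le C\eta^{-2}$. Now (2) follows by Cauchy–Schwarz. ∎

## 3. Essential loops cannot occur at every scale

Let $\Gamma(\delta)\subset\Gamma$ be the normal subgroup generated by the classes $[\alpha\beta\alpha^{-1}]$, where $\beta$ is a loop in $B$ of diameter less than $\delta$ and $\alpha$ is a path in $B$ from $p$ to $\beta(0)$. We use the following standard fact.

**(S)** A loop based at $x$ and contained in $B(x,r)$ is homotopic, in that ball and with fixed base point, to a product of loops of length less than $3r$.

To see this, replace the loop by a fine broken geodesic and join its vertices to $x$ by minimizing geodesics.

**Proposition 3.** *Let $1=\delta_0\ge\delta_1\ge\cdots$ be positive numbers. There is $K$, depending only on $n$ and this sequence, with the following property. For every admissible $(M,p)$ there is $k\in\{1,\dots,K\}$ such that every loop at $p$ of length less than $\delta_{k-1}$ represents an element of $\Gamma(\delta_k)$.*

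*Proof.* Suppose the property fails for some $K$ and some admissible $(M,p)$. We will bound $K$ in terms of $n$ and the sequence. Write $\Gamma_k=\Gamma(\delta_k)$. By assumption there are elements
$$\sigma_k\in\Gamma_{k-1}\setminus\Gamma_k,\qquad d(o,\sigma_ko)<1\qquad(1\le k\le K).$$

Put $\tau=\theta/16$ and $\rho_k=(C_0/k)^{1/n}$. Consider the increasing families $\mathcal F_k=\bigcup_{i\le k}\mathcal U(\tau\delta_i/4)$. For $j<k$ define continuous functions on $N$ by
$$h_j=\sum_{f\in\mathcal F_j}|\nabla^2f|,\qquad e_{j,k}=\max_{u\in\mathcal F_k}\ \min_{f\in\mathcal F_j}|\nabla u-\nabla f| .$$
Thus $e_{j,k}$ measures how far the new gradients are from the old ones. By (2), $\operatorname{Av}(h_j)\le H_j$, where $H_j$ depends only on $n,\delta_0,\dots,\delta_j$.

In Steps 1–3, fix $j<k\le K$ with $\rho_k\le1/4$.

**Step 1. There is a short essential loop at every point.** For $y\in B(o,1)$ let
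$$\ell=\ell(y)=\min\{d(y,gy):g\in\Gamma\setminus\Gamma_k\}.$$
We claim that
$$\delta_k\le\ell\le\rho_k.\tag{3}$$
A path from $y$ to $gy$ of length less than $\delta_k$ projects to a loop of diameter less than $\delta_k$, which forces $g\in\Gamma_k$. This gives the lower bound.

For the upper bound, the $k$ points $\sigma_1y,\dots,\sigma_ky$ lie in $B(o,2)$. By (A), $d(\sigma_iy,\sigma_{i'}y)\le\rho_k$ for some $i<i'\le k$. Since $\sigma_{i'}\in\Gamma_i$ and $\sigma_i\notin\Gamma_i$, the element $\sigma_i^{-1}\sigma_{i'}$ lies outside $\Gamma_i$, and hence outside $\Gamma_k$. This proves (3).

Fix $g\notin\Gamma_k$ with $d(y,gy)=\ell$. Then
$$\text{the projection of every path from $y$ to $gy$ leaves }B(\pi y,\ell/3).\tag{4}$$
Otherwise (S) would express $g$ as a product of elements that move $y$ by less than $\ell$, and all such elements lie in $\Gamma_k$.

**Step 2. Along nearby geodesics, a new gradient appears.** Let $a\in B(y,\tau\ell)$ and $b\in B(gy,\tau\ell)$. Let $\gamma:[0,L]\to N$ be a unit-speed minimizing geodesic from $a$ to $b$. Then $0<L\le2\ell$, and $\gamma$ lies in $B(y,4\ell)\subset B(o,2)$. We claim that
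$$\int_\gamma\varphi\ge\tau\ell,\qquad\text{where }\varphi=e_{j,k}+2\rho_kh_j.\tag{5}$$

Extend $\gamma$ by minimizing segments to a path from $y$ to $gy$. The added segments project into $B(\pi y,\tau\ell)$. So by (4), some point $z$ of $\gamma$ satisfies $d(\pi z,\pi y)\ge\ell/3$, and hence $d(\pi z,\pi a)\ge\ell/4$. By (1) and (3), some $u\in\mathcal F_k$ has
$$\int_0^L|(u\circ\gamma)'|\ge|u(z)-u(a)|\ge\theta\ell/4-\tau\delta_k\ge3\tau\ell.\tag{6}$$

On the other hand, every $f\in\mathcal F_j$ is $1$-Lipschitz and has $f(gy)=f(y)$. Thus $|f(b)-f(a)|\le2\tau\ell$. By the mean value theorem, $|(f\circ\gamma)'|\le2\tau\ell/L$ at some time. Since $|(f\circ\gamma)''|\le h_j\circ\gamma$, it follows that
$$|(f\circ\gamma)'(t)|\le\frac{2\tau\ell}L+\int_\gamma h_j\qquad\text{for all }t\in[0,L]\text{ and all }f\in\mathcal F_j .$$
At each time $t$, use the $f$ whose gradient at $\gamma(t)$ is closest to that of $u$. This gives
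$$|(u\circ\gamma)'(t)|\le e_{j,k}(\gamma(t))+\frac{2\tau\ell}L+\int_\gamma h_j .$$
Integrate over $[0,L]$ and compare with (6). Since $L\le2\rho_k$, we obtain (5).

**Step 3. Averaging.** Apply (B) with $x=y$, $r=2\ell$, $E=B(y,\tau\ell)$ and $E'=gE$. By (5),
$$\tau\ell\,|E|^2\le C\ell\,|E|\int_{B(y,4\ell)}\varphi .$$
Together with (A), this gives
$$\int_{B(y,4\ell(y))}\varphi\ge c\,|B(y,20\ell(y))|\qquad\text{for every }y\in B(o,1).$$
The balls $B(y,4\ell(y))$ lie in $B(o,2)$. By the Vitali covering lemma, they have a disjoint subfamily whose fivefold enlargements cover $B(o,1)$. Summing over this subfamily gives $\int_{B(o,2)}\varphi\ge c|B(o,1)|$. By (A), $\operatorname{Av}(\varphi)\ge3\kappa$ for some $\kappa=\kappa(n)>0$. Therefore
$$\operatorname{Av}(e_{j,k})\ge3\kappa-2\rho_kH_j.\tag{7}$$

**Step 4. Pigeonhole.** Since $\rho_k\to0$, we can choose integers $0=k_0<k_1<\cdots$, depending only on $n$ and the sequence $(\delta_k)$, such that
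$$\rho_{k_i}\le\tfrac14\quad\text{and}\quad2\rho_{k_i}H_{k_{i-1}}\le\kappa\qquad(i\ge1).$$
Put $e_i=e_{k_{i-1},k_i}$, and suppose that $k_m\le K$. By (7),
$$\operatorname{Av}(e_1+\dots+e_m)\ge2m\kappa.\tag{8}$$

Fix $z\in N$. For each $i$ with $e_i(z)>\kappa$, choose $u_i\in\mathcal F_{k_i}$ such that $|\nabla u_i(z)-\nabla f(z)|>\kappa$ for all $f\in\mathcal F_{k_{i-1}}$. The families are increasing, so the vectors $\nabla u_i(z)$ are $\kappa$-separated points of the unit ball of $T_zN\cong\mathbb R^n$. Hence there are at most $P=(1+2/\kappa)^n$ such indices $i$. Since each $e_i\le2$, we have
$$e_1+\dots+e_m\le m\kappa+2P\qquad\text{everywhere.}$$
Comparing with (8) gives $m\le2P/\kappa$. So $K<k_{m_0}$, where $m_0=\lfloor2P/\kappa\rfloor+1$. This is the required bound. ∎

## 4. Passing to the limit

The rest of the proof is metric topology. Let $Q=[0,1]^2$, and regard loops as continuous maps on $\partial Q$. A map from $Q$ to a metric space is **$\delta$-continuous** if every point has a neighbourhood whose image has diameter less than $\delta$. A **$\delta$-filling** of a loop is a $\delta$-continuous extension of it to $Q$. Fillings need not be continuous, so they are easily transferred between Gromov–Hausdorff close spaces.

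For the index $k$ given by Proposition 3,
$$\text{every loop in }B(p,\delta_{k-1}/3)\text{ has a $\delta_k$-filling in }B(p,100).\tag{9}$$
Indeed, by (S) and the proposition, such a loop is freely homotopic in $B$ to a finite product of loops $\alpha\beta\alpha^{-1}$ with $\operatorname{diam}\beta<\delta_k$. It therefore extends continuously over $Q$ with finitely many disjoint discs removed, and the boundaries of these discs map to the loops $\beta$. Send the interior of each disc to a single point of its loop $\beta$.

Now assume the hypotheses of Theorem 1. As usual, the limit $X$ is taken to be complete. The ball $Z=\overline B(p,1)\subset X$ is compact. Any two of its points are joined by a minimizing geodesic in $X$, obtained as a limit of geodesics in the $M_i$.

**Lemma 4.** *For $x\in Z$ and $0<\varepsilon\le1$ there is $r>0$ such that every loop in $B(x,r)$ has, for every $\delta>0$, a $\delta$-filling in $B(x,\varepsilon)$.*

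*Proof.* Choose $x_i\in M_i$ converging to $x$, and multiply all distances by $101/\varepsilon$. The target ball is now $B(x,101)$, and $(M_i,x_i)$ is admissible for large $i$.

Suppose that no $r$ works. Starting from $\delta_0=1$, choose inductively loops $\gamma_k$ in $B(x,\delta_{k-1}/4)$ and numbers $0<\delta_k\le\delta_{k-1}$ such that $\gamma_k$ has no $2\delta_k$-filling in $B(x,101)$. Let $K$ be given by Proposition 3 for this sequence, and put $\eta=\delta_K/100$.

Fix a large $i$. Place the balls $B(x_i,101)$ and $B(x,101)$ isometrically in a common metric space, at Hausdorff distance less than $\eta$ and with $d(x_i,x)<\eta$. Let $k\le K$ be the index that Proposition 3 gives for $(M_i,x_i)$.

Divide $\gamma_k$ into arcs of diameter less than $\eta$. Choose points of $M_i$ within $\eta$ of the division points, and join consecutive ones by minimizing geodesics. This gives a loop $\sigma$ in $M_i$ that is pointwise within $5\eta$ of $\gamma_k$. It lies in
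$$B(x_i,\delta_{k-1}/4+6\eta)\subset B(x_i,\delta_{k-1}/3).$$
By (9), $\sigma$ has a $\delta_k$-filling $F$ in $B(x_i,100)$.

Define $F'=\gamma_k$ on $\partial Q$. For every other $z\in Q$, let $F'(z)$ be a point of $B(x,101)$ within $\eta$ of $F(z)$. Then $F'$ is pointwise within $5\eta$ of $F$, so it is a $(\delta_k+10\eta)$-filling of $\gamma_k$ in $B(x,101)$. Since $10\eta<\delta_k$, this contradicts the choice of $\gamma_k$. ∎

**Proof of Theorem 1.** We may assume $\varepsilon\le1$. Put $t_j=2^{-j}\varepsilon/5$ for $j\ge0$. There are numbers $0<r_j<t_j$ with the following property.

> $(*)$ Every loop of diameter less than $r_j$ that meets $Z$ has, for every $\delta>0$, a $\delta$-filling whose image has diameter less than $t_j$.

Indeed, let $r(x)$ be given by Lemma 4 for the target radius $t_j/3$. Cover $Z$ by finitely many balls $B(x,r(x)/2)$, and take $r_j<t_j$ smaller than all their radii.

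Let $\gamma$ be a loop in $B(p,r_0/3)$. We construct $(r_{j+1}/2)$-fillings $F_j$ of $\gamma$ such that
$$F_0(Q)\subset B(p,2t_0),\qquad\sup_Q d(F_j,F_{j-1})\le2t_j\quad(j\ge1).\tag{10}$$
These conditions keep all the images in $\overline B(p,4\varepsilon/5)\subset Z$. Property $(*)$ provides $F_0$.

Given $F_{j-1}$, use the Lebesgue number lemma to divide $Q$ into a grid of closed squares $S$ with $\operatorname{diam}F_{j-1}(S)<r_j/2$. Set $F_j=F_{j-1}$ on $\partial Q$ and at all vertices. Extend $F_j$ over the remaining edges by minimizing geodesics. Each $F_j|_{\partial S}$ is then a loop that meets $Z$ and has diameter at most $2\operatorname{diam}F_{j-1}(S)<r_j$. By $(*)$, we can extend it over $S$ by an $(r_{j+1}/4)$-filling whose image has diameter less than $t_j$.

These fillings agree wherever their squares meet, so together they form an $(r_{j+1}/2)$-filling $F_j$ of $\gamma$. Since $F_j$ and $F_{j-1}$ agree at the vertices, we have $d(F_j,F_{j-1})\le t_j+r_j/2\le2t_j$ on each square. This completes the induction.

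By (10), the maps $F_j$ converge uniformly to a map $F:Q\to\overline B(p,4\varepsilon/5)$ that extends $\gamma$. For every $j$, the oscillation of $F$ at any point is at most $r_{j+1}/2+2\sup_Qd(F,F_j)$. This tends to $0$, so $F$ is continuous. Thus $\gamma$ is contractible in $B(p,\varepsilon)$. ∎

## Appendix. The standard facts (B) and (C)

These arguments are essentially those of [CC1].

**Proof of (B).** Parametrize $\gamma_{ab}$ on $[0,1]$. It has length at most $2r$ and lies in $B(x,2r)$. Fix $a$ and $t\in[\frac12,1]$. Off the cut locus of $a$, the map $b\mapsto\gamma_{ab}(t)$ is injective, and its Jacobian is at least $c$ by Bishop's comparison. Hence
$$\int_{E'}\varphi(\gamma_{ab}(t))\,db\le C\int_{B(x,2r)}\varphi .$$
Integrate over $a\in E$ and $t\in[\frac12,1]$. For $t\le\frac12$, exchange the roles of $a$ and $b$. ∎

**Proof of (C).** Rescale so that $s=3$; then $\mathrm{Ric}\ge-12(n-1)$. Write $d_x=d(x,\cdot)$. Take $\alpha>0$ small and $A$ large, depending only on $n$. Then take $\eta=\eta(n)\in(0,\frac12)$ with $2e^{-2A\eta}-1\ge1-\alpha/2$.

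Choose a smoothly bounded open set $\Omega\supset\{1\le d_q\le3\}$ with closure in $\{1-\eta<d_q<4\}$. Solve $\Delta w=w$ in $\Omega$, with boundary values $1$ where $d_q<1$ and $0$ where $d_q>3$. Then $0\le w\le1$.

By Laplacian comparison, $2e^{-A(d_q-1+\eta)}-1$ is a lower barrier for this problem. Likewise, $1-\alpha+\alpha d_x^2$ is an upper barrier whenever $2\le d_q(x)\le3$. The maximum principle gives
$$w\ge1-\alpha/2\ \text{ on }\{1\le d_q\le1+\eta\},\qquad w\le1-\alpha\ \text{ on }\{2\le d_q\le3\}.$$
On $\{1+\eta\le d_q\le2\}$ we have $|\nabla w|\le C$. This follows from the Cheng–Yau gradient estimate [CY] for the positive harmonic function $2+w\cos t$ on $\Omega\times\mathbb R$.

Fix a smooth function $\psi$ equal to $0$ on $(-\infty,1-\alpha]$ and to $1$ on $[1-\alpha/2,\infty)$. Let $\chi=\psi(w)$ on $\{1\le d_q\le3\}$, extended by $1$ inside and by $0$ outside. Then $\chi$ is smooth, and at the original scale $s|\nabla\chi|+s^2|\Delta\chi|\le C$. Take $u=\theta s\chi$ with $\theta=\min(1,1/C)$. ∎
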